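\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{rems}[thm]{\textbf{Remarks}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Non-decaying exterior flows by $L^{2}$-methods]{Global solvability of the planar exterior Navier-Stokes problem for non-decaying data by $L^{2}$-methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Abe's theorem that every bounded initial velocity with a finite Dirichlet integral generates a unique global Navier-Stokes flow in a planar exterior domain. The proof needs no $L^{\infty}$- or $L^{p}$-estimates of the Stokes semigroup as input, and no regularity theory up to the boundary. All sup-norm bounds come from the spectral theorem, interior estimates for the Laplacian and the Poincar\'e inequality.
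\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid filling an exterior domain $\Omega\subset\R^{2}$ is governed by the system
\begin{equation*}
\begin{aligned}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \D u&=0 &&\text{in}\ \Omega\times(0,\infty),\\
u&=0 &&\text{on}\ \partial\Omega\times(0,\infty),\\
u&=u_0 &&\text{on}\ \Omega\times\{t=0\}.
\end{aligned}
\tag{1.1}
\end{equation*}
Global solvability for square integrable $u_0$ is classical \cite{La59}. A flow past an obstacle with a non-zero velocity at infinity is not square integrable, and it is more natural to ask that it be bounded and have a finite Dirichlet integral. In the whole plane, bounded data can be treated by the maximum principle for the vorticity \cite{GMS}, but this tool is lost under the no-slip condition. Abe \cite{Abe} proved that (1.1) is nevertheless globally well-posed for bounded data with a finite Dirichlet integral. Our aim is to prove his theorem by elementary means.

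Let $L^{\infty}_{\sigma}$ be the space of bounded solenoidal fields in $\Omega$ with zero normal trace, and let $\dot H^{1}_{0}$ be the space of fields with gradient in $L^{2}$ and zero trace. Let $C^{\infty}_{c,\sigma}$ be the space of solenoidal test fields in $\Omega$. We write $L^{2}_{\sigma}$ for its $L^{2}$-closure, $\p$ for the orthogonal projection onto $L^{2}_{\sigma}$, and $A$ for the Stokes operator in $L^{2}_{\sigma}$. A \emph{mild solution} of (1.1) is a solution of
\begin{equation*}
u(t)=S(t)u_0-\int_0^{t}S(t-s)\p(u\cdot\nabla u)(s)\dd s. \tag{1.2}
\end{equation*}
Under the integral sign, $S(t)=e^{-tA}$ acts on $L^{2}_{\sigma}$. In the first term, $S(t)$ is the extension of $e^{-tA}$ to $a\in L^{\infty}_{\sigma}$ by pointwise approximation: if
\begin{equation*}
a_m\in C^{\infty}_{c,\sigma},\qquad \sup_m\|a_m\|_{\infty}<\infty,\qquad a_m\to a\quad\text{a.e. in}\ \Omega, \tag{1.3}
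\end{equation*}
then $S(t)a$, $t>0$, is the locally uniform limit of a subsequence of $e^{-tA}a_m$; see \cite{AG2} and \cite[Remarks 2.9 (ii)]{A5}. We use this description only to check that an explicit formula, constructed and estimated below, represents the same field $S(t)a$. The symbol $C_w$ indicates weak continuity in $L^{2}$ and weak-star continuity in $L^{\infty}$. The theorem to be proved is \cite[Theorem 1.1]{Abe}.

\begin{thm}[Abe]
Suppose that the exterior domain $\Omega\subset\R^{2}$ is of class $C^{3}$. For every $u_0\in L^{\infty}_{\sigma}\cap\dot H^{1}_{0}$, the problem (1.1) has exactly one mild solution with $u\in C_w([0,\infty);L^{\infty})$ and $\nabla u\in C_w([0,\infty);L^{2})$.
\end{thm}

\begin{rem}
(Earlier proofs) The proof in \cite{Abe} rests on two deep linear results, the analyticity of $S(t)$ on $L^{\infty}_{\sigma}$ \cite{AG1}, \cite{AG2} and an $L^{\infty}$-estimate for $S(t)\p\D$ \cite{A3}. It also uses the $L^{p}$-theory of the Stokes semigroup, two local existence theorems and a blow-up rate in $L^{4}$. Maremonti and Shimizu \cite{MS1} obtained global solutions for merely bounded data. They continue the local solution of \cite{A5}, which is built on the same two linear results, by splitting off a part with finite energy. The work closest to ours is their paper on the half plane \cite{MS2}. They point out there that, when $\nabla u_0\in L^{2}$, the classical $L^{2}$-theory applies to $u-S(t)u_0$, and they bound $S(t)u_0$ by means of the explicit Green function. Thus each of these arguments starts from a maximum modulus theorem for the Stokes flow. The main point of the present paper is that Theorem 1.1 does not require one.
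\end{rem}

The method also recovers the application to asymptotically constant data \cite[Theorem 1.3]{Abe}. Let $C_0$ be the space of continuous fields on $\overline{\Omega}$ that vanish on $\partial\Omega$ and at infinity, with the sup-norm.

\begin{thm}
If $u_0$ in Theorem 1.1 is uniformly continuous, then $u-u_0\in C([0,\infty);C_0)$. In particular, if $u_0$ tends to $u_\infty\in\R^{2}$ as $|x|\to\infty$, then so does $u(t)$ for every $t\geq0$.
\end{thm}

Here is the idea of the proof. A solution of the stationary Stokes system $-\Delta v+\nabla q=g$ that vanishes on $\partial\Omega$ satisfies
\begin{equation*}
|v(x)|\leq C\Big(\frac1r\|v\|_{L^{2}(B_x(r))}+\|\nabla v\|_{2}+r\|g\|_{2}\Big) \tag{1.4}
\end{equation*}
for all $x\in\Omega$ and bounded $r>0$, where $B_x(r)$ is the disk with center $x$ and radius $r$. If the disk lies in $\Omega$, this is an interior estimate. If not, we shrink the disk until it does, and bound the first term by the Poincar\'e inequality. Shrinking costs nothing, because the Dirichlet integral is scale invariant in the plane. For $v=S(t)u_0$ and $g=-\partial_tv$, the spectral theorem gives
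\begin{equation*}
t^{-\frac12}\|v-u_0\|_2+\|\nabla v\|_2+t^{\frac12}\|g\|_2\leq C\|\nabla u_0\|_2 .
\end{equation*}
Hence (1.4) with $r=t^{1/2}$ shows that $v$ is bounded. The other two linear estimates that we need are also instances of (1.4).

For the nonlinear problem we truncate $u\cdot\nabla u$ to a globally Lipschitz map. One contraction then gives existence and uniqueness on an arbitrary time interval, and energy estimates show that a sufficiently high truncation is never active. No continuation or compactness argument for the nonlinear equation is needed.

Several ingredients are borrowed. The energy estimate for $w=u-S(t)u_0$ is the one in \cite{Abe}. Testing with $Aw$ is the classical device of Prodi \cite{Prodi} and Heywood \cite{Heywood}, also used in \cite{MS2}. Truncation by a norm of the solution appears in the globally modified Navier-Stokes equations of \cite{CRK}, and the exponentially weighted norm is Bielecki's. Estimating a sup-norm on disks of parabolic size is familiar from the Masuda--Stewart method \cite{AGH}, \cite{GS}. The inequality (2.3) below is of Agmon's type; see \cite{BS} for a three-dimensional counterpart in Lipschitz domains.

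Section 2 contains the linear estimates. In Section 3 we solve the truncated equation and bound its solution. Theorem 1.1 is deduced in Section 4, and Theorem 1.3 in Section 5.

\section{The Stokes flow in $L^{\infty}\cap\dot H^{1}$}

This section provides three sup-norm estimates. We derive them from a pointwise inequality and a formula for $S(t)$, which are proved afterwards.

All fields are extended by zero to $\R^{2}$. The Banach space
\begin{equation*}
X=L^{\infty}_{\sigma}\cap\dot H^{1}_{0},\qquad \|a\|_X=\|a\|_\infty+\|\nabla a\|_2,
\end{equation*}
then consists of the bounded solenoidal fields on $\R^{2}$ that vanish outside $\Omega$ and have gradient in $L^{2}$. We fix an arbitrary $T\geq1$. Constants $C$ depend only on $\Omega$ and $T$.

\begin{thm}
Let $a\in X$, $f\in L^{2}$, $w\in D(A)$ and $0<t\leq T$. Then $S(t)a$, $S(t)\p f$ and $w$ belong to $X$, and
\begin{align*}
\|S(t)a\|_X&\leq C\|a\|_X, \tag{2.1}\\
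\|S(t)\p f\|_X&\leq Ct^{-\frac12}\|f\|_2, \tag{2.2}\\
\|w\|_\infty^{2}&\leq C\|w\|_2\big(\|w\|_2+\|Aw\|_2\big). \tag{2.3}
\end{align*}
Moreover, $S(\cdot)a-a\in C([0,T];L^{2})$.
\end{thm}

The first lemma is a local form of (1.4). We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and write $(\cdot,\cdot)$ for the inner product of $L^{2}$.

\begin{lem}
Let $v\in H^{1}_{\mathrm{loc}}(\R^{2})$ be solenoidal and vanish outside $\Omega$. Suppose that, for some $g\in L^{2}$,
\begin{equation*}
(\nabla v,\nabla\varphi)=(g,\varphi)\quad\text{for all}\ \varphi\in C^{\infty}_{c,\sigma}.
\end{equation*}
Then $v$ is continuous in $\Omega$. For $x\in\Omega$, $0<r\leq T^{1/2}$, $B=B_x(r)$ and $c\in\R^{2}$, we have
\begin{align*}
|v(x)-c|&\leq C\big(r^{-1}\|v-c\|_{L^{2}(B)}+\|\nabla v\|_{L^{2}(B)}+r\|g\|_{L^{2}(B)}\big)&&\text{if}\ r\leq d(x), \tag{2.4}\\
|v(x)|&\leq C\big(\|\nabla v\|_{L^{2}(B_x(2r))}+r\|g\|_{L^{2}(B)}\big)&&\text{if}\ r\geq d(x). \tag{2.5}
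\end{align*}
In particular, (1.4) holds in both cases.
\end{lem}

For the second lemma, let $V$ be the $H^{1}$-closure of $C^{\infty}_{c,\sigma}$. By definition, $A$ is the non-negative self-adjoint operator associated with the Dirichlet form on $V$. Thus $D(A^{1/2})=V$ and
\begin{equation*}
(A^{\frac12}w,A^{\frac12}\varphi)=(\nabla w,\nabla\varphi)\quad\text{for}\ w,\varphi\in V;
\end{equation*}
see \cite[III.2]{Sohr}. The operator $A^{1/2}$ is injective and therefore has dense range. So the map $A^{1/2}\varphi\mapsto\nabla\varphi$ extends to an isometry from $L^{2}_{\sigma}$ into $L^{2}(\Omega)^{2\times2}$. Let $J$ be its adjoint. For $a\in X$, the field $h=J\nabla a\in L^{2}_{\sigma}$ satisfies
\begin{equation*}
\|h\|_2\leq\|\nabla a\|_2,\qquad (h,A^{\frac12}\varphi)=(\nabla a,\nabla\varphi)\quad\text{for}\ \varphi\in V. \tag{2.6}
\end{equation*}
It equals $A^{1/2}a$ when $a\in V$, and it replaces $A^{1/2}a$ when $a$ does not decay. We set
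\begin{equation*}
M(t)=\int_0^{t}A^{\frac12}e^{-sA}\dd s=A^{-\frac12}(1-e^{-tA}).
\end{equation*}
By the spectral theorem, $M(t)$ maps $L^{2}_{\sigma}$ into $V$, and in the operator norm of $L^{2}_{\sigma}$
\begin{equation*}
\|M(t)\|\leq t^{\frac12},\qquad \|A^{\frac12}M(t)\|\leq1,\qquad \|A^{\alpha}e^{-tA}\|\leq t^{-\alpha}\quad(0\leq\alpha\leq1). \tag{2.7}
\end{equation*}

\begin{lem}
For $a\in X$ and $t\geq0$, we have $S(t)a=a-M(t)J\nabla a$.
\end{lem}

\begin{proof}[Proof of Theorem 2.1]
Put $h=J\nabla a$ and $v=S(t)a=a-M(t)h$. Then $v-a$ takes values in $V$ and is continuous in $L^{2}$ for $t\geq 0$. For $\varphi\in V$, (2.6) gives
\begin{equation*}
(\nabla v,\nabla\varphi)=\big(h-(1-e^{-tA})h,A^{\frac12}\varphi\big)=(g,\varphi),\qquad g=A^{\frac12}e^{-tA}h .
\end{equation*}
We apply (1.4) with $r=t^{1/2}$. By (2.7), its three terms satisfy
\begin{equation*}
r^{-1}\|v\|_{L^{2}(B_x(r))}\leq\sqrt\pi\|a\|_\infty+\|h\|_2,\quad
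\|\nabla v\|_2\leq\|\nabla a\|_2+\|h\|_2,\quad
r\|g\|_2\leq\|h\|_2 .
\end{equation*}
This proves (2.1). Next, for $w\in D(A)$ we can take $g=Aw$ in (1.4). Since $\|\nabla w\|_2^{2}\leq\|w\|_2\|Aw\|_2$, we obtain
\begin{equation*}
\|w\|_X\leq C\big(r^{-1}\|w\|_2+r\|Aw\|_2\big),\qquad 0<r\leq T^{\frac12}.
\end{equation*}
The choice $w=e^{-tA}\p f$, $r=t^{1/2}$ gives (2.2). The choice $r^{2}=\|w\|_2/(\|w\|_2+\|Aw\|_2)$, for $w\neq0$, gives (2.3).
\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma 2.2]
For (2.4) we use only the equations in $B\subset\Omega$. After subtracting $c$ and rescaling, we may take $c=0$, $x=0$ and $r=1$. Write $B_\rho=B_0(\rho)$, $\nabla^{\perp}=(-\partial_2,\partial_1)$ and $\omega=\partial_1v^{2}-\partial_2v^{1}$. Testing with $\varphi=\nabla^{\perp}\eta$ for $\eta\in C^{\infty}_{c}(B_1)$, and using $\D v=0$, we find
\begin{equation*}
-\Delta\omega=\partial_1g^{2}-\partial_2g^{1},\qquad \Delta v=\nabla^{\perp}\omega
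\end{equation*}
as distributions in $B_1$. Recall the interior estimate
\begin{equation*}
\|\phi\|_{H^{k+1}(B_{\rho/2})}\leq C_\rho\big(\|\phi\|_{H^{k}(B_\rho)}+\|\Delta\phi\|_{H^{k-1}(B_\rho)}\big),\qquad k=0,1,
\end{equation*}
which follows by cutting off $\phi$ and inverting $1-\Delta$ on $\R^{2}$. With $k=0$ it bounds $\omega$ in $H^{1}(B_{1/2})$. With $k=1$ it then gives
\begin{equation*}
\|v\|_{H^{2}(B_{1/4})}\leq C\big(\|v\|_{H^{1}(B_1)}+\|g\|_{L^{2}(B_1)}\big).
\end{equation*}
The Sobolev embedding yields the continuity of $v$ and (2.4).

Now let $d=d(x)\leq r$. Since $\partial\Omega$ is compact and Lipschitz, there is $\kappa=\kappa(\Omega,T)>0$ such that
\begin{equation*}
|B_z(\rho)\setminus\Omega|\geq\kappa\rho^{2}\quad\text{for}\ z\in\partial\Omega,\ 0<\rho\leq T^{\frac12}. \tag{2.8}
\end{equation*}
Taking $z$ nearest to $x$ and $\rho=d$, we see that $v$ vanishes on a subset of $B_x(2d)$ of measure at least $\kappa d^{2}$. The Poincar\'e inequality therefore gives
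\begin{equation*}
d^{-1}\|v\|_{L^{2}(B_x(2d))}\leq C\|\nabla v\|_{L^{2}(B_x(2d))}.
\end{equation*}
Inserting this in (2.4), with radius $d$ and $c=0$, we obtain (2.5).
\end{proof}

\begin{proof}[Proof of Lemma 2.3]
It is enough to find a sequence as in (1.3) that is bounded in $X$. Indeed, $\nabla a_m$ then tends to $\nabla a$ weakly in $L^{2}$. Since $M(t)J$ is a bounded operator, it follows that
\begin{equation*}
e^{-tA}a_m=a_m-M(t)J\nabla a_m\longrightarrow a-M(t)J\nabla a
\end{equation*}
as distributions, and this limit must be $S(t)a$.

Write $a=\nabla^{\perp}\psi$ on $\R^{2}$ with $\psi(0)=0$, so that $|\psi(x)|\leq\|a\|_\infty|x|$. Put $\psi_m(x)=\chi(x/m)\psi(x)$, where $\chi\in C^{\infty}_{c}(B_0(2))$ equals $1$ on $B_0(1)$ and $m$ is so large that $\Omega^{c}\subset B_0(m)$. Then
\begin{equation*}
|\nabla\psi_m|\leq C\|a\|_\infty,\qquad |\nabla^{2}\psi_m|\leq C|\nabla a|+Cm^{-1}\|a\|_\infty\mathbf{1}_{B_0(2m)} .
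\end{equation*}
Hence the fields $\nabla^{\perp}\psi_m$ are bounded in $X$, and they agree with $a$ on $B_0(m)$. To move their supports off the boundary, let $\Phi_\varepsilon$ be the flow of a field in $C^{\infty}_{c}(\R^{2})$ that points strictly into the obstacle along $\partial\Omega$. For $0<\varepsilon\leq1$ it maps $\Omega^{c}$ into the interior of $\Omega^{c}$. So the fields $\nabla^{\perp}(\psi_m\circ\Phi_\varepsilon)$ have compact support in $\Omega$, and by the chain rule they are still bounded in $X$. Taking $\varepsilon$ small and mollifying, we obtain $a_m\in C^{\infty}_{c,\sigma}$, bounded in $X$, with $\|a_m-\nabla^{\perp}\psi_m\|_2\leq2^{-m}$. In particular $a_m\to a$ a.e.
\end{proof}

\section{Global solutions of a truncated equation}

We now truncate the nonlinear term at a height $R>0$. We solve the resulting equation on $[0,T]$, and then bound the solution independently of $R$.

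Let $X_T$ be the Banach space of bounded maps $u:[0,T]\to X$ that are continuous in $L^{2}_{\mathrm{loc}}(\R^{2})$, with the norm $\sup_t\|u(t)\|_X$. By the density of test functions, every $u\in X_T$ satisfies
\begin{equation*}
u\in C_w([0,T];L^{\infty}),\qquad \nabla u\in C_w([0,T];L^{2}). \tag{3.1}
\end{equation*}
For $u_0\in X$ and $f\in L^{\infty}(0,T;L^{2})$ we set
\begin{equation*}
v(t)=S(t)u_0,\qquad Gf(t)=\int_0^{t}e^{-(t-s)A}\p f(s)\dd s .
\end{equation*}
The function $Gf$ is continuous in $L^{2}$. Hence Theorem 2.1 shows that $v,Gf\in X_T$ and
\begin{equation*}
\|Gf(t)\|_X\leq C\int_0^{t}(t-s)^{-\frac12}\|f(s)\|_2\dd s. \tag{3.2}
\end{equation*}
Let $\rho_R(a)=Ra/\max\{R,\|a\|_X\}$ be the radial retraction of $X$ onto its ball of radius $R$. The truncated equation is
\begin{equation*}
u=v-GF_R(u),\qquad F_R(a)=\rho_R(a)\cdot\nabla\rho_R(a). \tag{3.3}
\end{equation*}

\begin{prop}
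For each $R>0$, the equation (3.3) has exactly one solution $u_R\in X_T$.
\end{prop}

\begin{proof}
For $u\in X_T$, the function $u\cdot\nabla u=\D(u\otimes u)$ is weakly continuous in $L^{2}$, and $\|u(t)\|_X$ is lower semicontinuous. So $F_R(u)$ is measurable and bounded in $L^{2}$, and $u\mapsto v-GF_R(u)$ maps $X_T$ into itself.

A radial retraction in a normed space is $2$-Lipschitz, and $\|a\cdot\nabla b\|_2\leq\|a\|_X\|b\|_X$. Therefore
\begin{equation*}
\|F_R(a)-F_R(b)\|_2\leq4R\|a-b\|_X .
\end{equation*}
We give $X_T$ the equivalent norm $\sup_te^{-\mu t}\|u(t)\|_X$. By (3.2), our map then has Lipschitz constant at most
\begin{equation*}
4CR\int_0^{\infty}s^{-\frac12}e^{-\mu s}\dd s=4CR\sqrt{\pi/\mu}.
\end{equation*}
It is a contraction for large $\mu$.
\end{proof}

\begin{prop}
There is a constant $K$, depending only on $\Omega$, $T$ and $\|u_0\|_X$, such that $\|u_R(t)\|_X\leq K$ for all $R>0$ and $0\leq t\leq T$.
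\end{prop}

\begin{proof}
The letter $K$ stands for various constants with this dependence. By (2.1), $N=\sup_t\|v(t)\|_X\leq K$. Write $u=u_R=v+w$, so that
\begin{equation*}
w=-Gf,\qquad f=\theta(t)\,u\cdot\nabla u,\qquad 0\leq\theta(t)\leq1 .
\end{equation*}
Since $f\in L^{2}(0,T;L^{2})$, we have $w\in L^{2}(0,T;D(A))$. The functions $\|w\|_2^{2}$ and $\|\nabla w\|_2^{2}$ are absolutely continuous on $[0,T]$, vanish at $t=0$, and satisfy
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_2^{2}+2\|\nabla w\|_2^{2}&=-2(f,w), \tag{3.4}\\
\frac{\mathrm{d}}{\mathrm{d}t}\|\nabla w\|_2^{2}+2\|Aw\|_2^{2}&=-2(f,Aw). \tag{3.5}
\end{align*}
These are the usual energy identities for $w'+Aw=-\p f$ with $A$ non-negative and self-adjoint. They are immediate for the spectral projection $w_n$ of $w$ onto $[0,n]$, and (3.5) bounds $Aw_n$ by $f$ in $L^{2}(0,T;L^{2})$, which allows $n\to\infty$.

To use (3.4), we note that
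\begin{equation*}
\big((v+w)\cdot\nabla(v+w),w\big)=(v\cdot\nabla v,w)-(w\cdot\nabla w,v).
\end{equation*}
For $w\in C^{\infty}_{c,\sigma}$ this is an integration by parts, and both sides are continuous in $w\in V$ because $V\subset L^{4}$. Hence $|(f,w)|\leq N^{2}\|w\|_2+N\|w\|_2\|\nabla w\|_2$, and
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_2^{2}+\|\nabla w\|_2^{2}\leq N^{2}\big(1+2\|w\|_2^{2}\big).
\end{equation*}
With $E=1+\|\nabla w\|_2^{2}$, Gronwall's inequality gives
\begin{equation*}
\sup_{0\leq t\leq T}\|w\|_2+\int_0^{T}E\dd t\leq K. \tag{3.6}
\end{equation*}

By (2.3) and (3.6), for a.e. $t$,
\begin{equation*}
\|f\|_2^{2}\leq\|u\|_\infty^{2}\|\nabla u\|_2^{2}\leq K\big(1+\|Aw\|_2\big)E. \tag{3.7}
\end{equation*}
Now (3.5) and Young's inequality yield
\begin{equation*}
E'+\|Aw\|_2^{2}\leq\|f\|_2^{2}\leq\tfrac12\|Aw\|_2^{2}+KE^{2}.
\end{equation*}
Thus $(\log E)'\leq KE$, and $E\leq K$ by (3.6). Integrating the last display, we get $\int_0^{T}\|Aw\|_2^{2}\dd t\leq K$. By (3.7), this implies $\int_0^{T}\|f\|_2^{4}\dd t\leq K$. Finally, (3.2) and H\"older's inequality give
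\begin{equation*}
\|u(t)\|_X\leq N+C\Big(\int_0^{T}s^{-\frac23}\dd s\Big)^{\frac34}\Big(\int_0^{T}\|f\|_2^{4}\dd s\Big)^{\frac14}\leq K. \qedhere
\end{equation*}
\end{proof}

\section{Existence and uniqueness of mild solutions}

It only remains to remove the truncation.

\begin{proof}[Proof of Theorem 1.1]
Choose $R>K$, with $K$ as in Proposition 3.2. Then $F_R(u_R)=u_R\cdot\nabla u_R$. So $u_R$ solves (1.2) on $[0,T]$, and it satisfies (3.1).

Conversely, let $u$ be any solution of (1.2) on $[0,T]$ that satisfies (3.1). By the uniform boundedness principle, $\|u\|_\infty$ and $\|\nabla u\|_2$ are bounded on $[0,T]$. Hence $u\cdot\nabla u\in L^{\infty}(0,T;L^{2})$, and $u=v-G(u\cdot\nabla u)$ belongs to $X_T$. Two such solutions both solve (3.3) once $R$ exceeds their norms, so they coincide by Proposition 3.1.

As $T\geq1$ is arbitrary, the solutions on the intervals $[0,T]$ fit together to a unique mild solution on $[0,\infty)$.
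\end{proof}

\begin{rems}
(i) (Other domains) Suppose that the formula of Lemma 2.3 is taken as the definition of $S(t)a$, and that $X$ is defined through zero extensions as in Section 2. Then (2.8) is the only property of $\Omega$ used in the proof. In this sense Theorem 1.1 holds in every planar domain satisfying (2.8), for example in exterior Lipschitz domains, the half plane and strips. For the analyticity of the Stokes semigroup on all of $L^{\infty}_{\sigma}$ in planar exterior Lipschitz domains, see Geng and Shen \cite{GS}.

\noindent
(ii) (Scope) The assumption $\nabla u_0\in L^{2}$ is essential to the method, which does not give the result of \cite{MS1} for merely bounded data. The sup-norm bounds for $\nabla u$ obtained in the course of the proof in \cite{Abe} are not part of Theorem 1.1, and they are neither used nor reproved here.
\end{rems}

\section{Asymptotically constant data}

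We finish with Theorem 1.3, which is independent of the proof above except for its use of the local estimates (2.4) and (2.5) and of Theorem 2.1.

\begin{proof}[Proof of Theorem 1.3]
An element of $D(A)$ tends to zero at infinity by (2.4) with $r=1$, $c=0$, and at $\partial\Omega$ by (2.5) with $r=d(x)$. Together with (2.3), this shows that $D(A)$ embeds continuously in $C_0$. So $e^{-tA}\p:L^{2}\to C_0$ is norm continuous for $t>0$, and its norm is integrable over $(0,T)$ by (2.2). Its convolution with $u\cdot\nabla u\in L^{\infty}(0,T;L^{2})$ is therefore continuous, that is, $u-v\in C([0,T];C_0)$.

Let $h=J\nabla u_0$. For fixed $s>0$, the function $v(t)-v(s)=-\int_s^{t}A^{1/2}e^{-\tau A}h\dd\tau$ is continuous in $t>0$ with values in $D(A)\subset C_0$. It thus suffices to show that $\|v(t)-u_0\|_\infty\to0$ as $t\to0$.

Let $\delta$ be a modulus of continuity of $u_0$, and put $r=t^{1/2}$. If $r\leq d(x)$, we use (2.4) with $c=u_0(x)$. Otherwise we use (2.5) and $|u_0(x)|\leq\delta(r)$. In both cases,
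\begin{align*}
|v(x,t)-u_0(x)|\leq C\Big(&\delta(r)+\|\nabla u_0\|_{L^{2}(B_x(2r))}+t^{-\frac12}\|M(t)h\|_2\\
&+\|(1-e^{-tA})h\|_2+\|(tA)^{\frac12}e^{-tA}h\|_2\Big).
\end{align*}
The first two terms tend to zero uniformly in $x$. Each of the other three has the form $\|m(tA)h\|_2$, where $m$ is bounded and continuous on $[0,\infty)$ and $m(0)=0$. These terms tend to zero by dominated convergence in the spectral integral.
\end{proof}

\end{document}
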